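\documentclass[letterpaper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage{enumitem}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\NEL}{NumExpLoc}
\DeclareMathOperator{\NEG}{NumExpGlob}
\DeclareMathOperator{\df}{defect}
\newcommand{\C}{\mathbb{C}}
\newcommand{\alg}{\mathrm{alg}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{notation}[lemma]{Notation}

\title{Multi-experiment parameter identifiability of ODEs\\ via elementary field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

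\begin{abstract}
A function of the parameters of an ODE model may be recoverable from several independent experiments even though it cannot be recovered from one.
Ovchinnikov, Pillay, Pogudin, and Scanlon proved that the number of experiments needed for local identifiability is the first index at which the identifiability defect stops decreasing, and that global identifiability needs at most one experiment more.
They gave one proof through components of differential-algebraic varieties and another through stability theory.
\\
We give a short self-contained proof of the full theorem.
It expands the observed quantities in a linear basis over the field of parameters, applies a field automorphism, and compares coefficients.
The only prerequisites are transcendence bases and basic Galois theory.
\end{abstract}

\section{Introduction}

A function of the parameters of an ODE model is structurally identifiable if exact knowledge of generic inputs and the resulting outputs determines its value, either uniquely (the global case) or up to a finite ambiguity (the local case).
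Repeating the experiment with the same parameters but new inputs and new unknown initial states can enlarge the set of identifiable functions.
One therefore wants to know after how many repetitions nothing more is gained.

An upper bound in terms of input-output equations was found in~\cite{allident}.
An almost exact answer is the main theorem of Ovchinnikov, Pillay, Pogudin, and Scanlon~\cite[Theorem~3.1]{OPPS}, restated as Theorem~\ref{thm:main} below, on which they base a randomized algorithm of polynomial arithmetic complexity.
Their algebraic proof~\cite[Section~5]{OPPS} consists of five lemmas and two propositions.
It first shows, by a determinant argument, that some number of experiments recovers the field of definition of the input-output relations.
It then lowers this number by following the components of a chain of differential-algebraic varieties in a saturated differentially closed field.
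Their model-theoretic proof~\cite[Section~7.3]{OPPS} relies on forking, canonical bases, and the finite equivalence relation theorem.
Parts of the result have since been extended to abstract model-theoretic settings~\cite{BFM, Mutchnik}.
We are not aware of any other proof of the full theorem.

In this paper, we define a field $F$ of functions of the parameters by linear algebra and deduce the theorem from two statements, each proved directly:
\begin{itemize}
  \item no number of experiments reveals anything about the parameters beyond $F$ (Lemma~\ref{lem:disjoint});
  \item if experiment $r+1$ does not lower the defect, then $F$ is algebraic over the data of $r$ experiments and rational in the data of $r+1$ experiments (Proposition~\ref{prop:stop}).
\end{itemize}
The construction of $F$ is classical, and its role in identifiability was discovered in~\cite{allident, OPPS}.
The simplification lies in the second statement: its local and global halves follow from the same comparison of coefficients in experiment $r+1$.
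No varieties or model theory are needed, and one does not have to know beforehand that $F$ is identifiable.

Section~\ref{sec:prelim} recalls the definitions, Section~\ref{sec:main} states the theorem, and Section~\ref{sec:proof} proves it.
Section~\ref{sec:context}, on which the proof does not depend, relates the individual steps to earlier work.

\section{Preliminaries}\label{sec:prelim}

\subsection{Fields and differential algebra}

All fields have characteristic zero.
For subfields $E, L$ of an algebraically closed field $\Omega$, we write $EL$ for their compositum and $E^{\alg}$ for the algebraic closure of $E$ in $\Omega$.
Besides the basic properties of transcendence bases, we use the following textbook facts (see~\cite[Chapters~V, VI, and~VIII]{Lang}).
\begin{enumerate}[label=(F\arabic*)]
  \item\label{f:extend} Every automorphism of a subfield of $\Omega$ extends to an automorphism of $\Omega$.
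  \item\label{f:galois} If $c \in E^{\alg}$ is fixed by all automorphisms of $\Omega$ that fix $E$ pointwise, then $c \in E$.
  \item\label{f:rational} If $E \subset L$ and a set $T$ is algebraically independent over $L$, then elements of $E(T)$ that are linearly independent over $E$ remain so over $L$. (Clear denominators and compare the coefficients of the monomials in $T$.)
\end{enumerate}

For a differential field $k$, the ring $k\{\bar{x}\}$ is the polynomial ring over $k$ in the variables $\bar{x}$ and their formal derivatives, and $k\langle \bar{a}\rangle$ is the field generated over $k$ by a tuple $\bar{a}$ and its derivatives.
We write $[S]$ for the ideal generated by a set $S$ and all its derivatives, and $J : Q^\infty$ for the ideal of all $P$ such that $Q^N P \in J$ for some $N$.

\subsection{Identifiability}

The definitions are those of~\cite[Section~2.2]{OPPS}.
An \emph{algebraic differential model} is a system
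\begin{equation}\label{eq:sigma}
  \Sigma\colon \qquad \bar{x}' = \bar{f}(\bar{x}, \bar{\mu}, \bar{u}), \qquad \bar{y} = \bar{g}(\bar{x}, \bar{\mu}, \bar{u})
\end{equation}
with states $\bar{x}$, inputs $\bar{u}$, outputs $\bar{y}$, and parameters $\bar{\mu} = (\mu_1, \ldots, \mu_\ell)$, whose right-hand sides are rational functions over~$\C$.
From now on, $k := \C(\bar{\mu})$ with the zero derivation.
With $Q \in k[\bar{x}, \bar{u}]$ the common denominator of $\bar{f}$ and $\bar{g}$, put
\[
  I_\Sigma := [Q\bar{x}' - Q\bar{f},\; Q\bar{y} - Q\bar{g}] : Q^\infty \subset k\{\bar{x}, \bar{y}, \bar{u}\}.
\]
A \emph{generic solution} of $\Sigma$ is a tuple $(\bar{x}^\ast, \bar{y}^\ast, \bar{u}^\ast)$ in a differential field extension of $k$ whose vanishing ideal in $k\{\bar{x}, \bar{y}, \bar{u}\}$ is exactly $I_\Sigma$.
Such a tuple generates a copy of the fraction field of $k\{\bar{x}, \bar{y}, \bar{u}\}/I_\Sigma$, so the next definition does not depend on which one is taken.

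\begin{definition}[One experiment]
A function $h \in k$ is \emph{globally} (resp., \emph{locally}) \emph{SE-identifiable} in $\Sigma$ if it belongs to (resp., is algebraic over) the field $E := \C\langle \bar{y}^\ast, \bar{u}^\ast\rangle$.
The \emph{identifiability defect} is $\df(\Sigma) := \trdeg_E kE$.
\end{definition}

\begin{definition}[Several experiments]
The model $\Sigma_r$ consists of $r$ copies of~\eqref{eq:sigma} that share $\bar{\mu}$ and have separate states, inputs, and outputs.
A function $h \in k$ is \emph{globally} (resp., \emph{locally}) \emph{ME-identifiable} if it is globally (resp., locally) SE-identifiable in some $\Sigma_r$.
The least $r$ that works for all such $h$ at once is denoted by $\NEG(\Sigma)$ (resp., $\NEL(\Sigma)$).
\end{definition}

We allow $r = 0$, for which $E = \C$ and the defect is $\ell$, as in~\cite[Algorithm~1]{OPPS}.
Theorem~\ref{thm:main} and its proof are equally valid if all minima are taken over positive $r$.

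We will use the standard explicit generic solution (cf.~\cite[Lemmas~3.1 and~3.2]{HOPY}).

\begin{lemma}\label{lem:generic}
Let $T$ be the set of variables $\bar{x}, \bar{u}, \bar{u}', \bar{u}'', \ldots$.
Equip the rational function field $k(T)$ with the $k$-linear derivation given by $\bar{x} \mapsto \bar{f}$ and $\bar{u}^{(j)} \mapsto \bar{u}^{(j+1)}$.
Then $(\bar{x}, \bar{g}, \bar{u})$ is a generic solution of $\Sigma$.
\end{lemma}

\begin{proof}
Evaluation at this tuple is a differential homomorphism $\varphi\colon k\{\bar{x}, \bar{y}, \bar{u}\} \to k(T)$ that is the identity on $k[T]$.
The tuple satisfies~\eqref{eq:sigma} and $\varphi(Q) \neq 0$, so $I_\Sigma \subset \ker\varphi$.
Conversely, let $P \in \ker \varphi$.
Using~\eqref{eq:sigma} and its derivatives to eliminate $\bar{x}', \bar{x}'', \ldots$ and $\bar{y}, \bar{y}', \ldots$, we get $Q^N P \equiv P_0 \pmod{I_\Sigma}$ for some $N$ and some $P_0 \in k[T]$.
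Then $P_0 = \varphi(P_0) = 0$, so $P \in I_\Sigma$.
\end{proof}

\section{Main results}\label{sec:main}

We reprove the following two statements, which are Theorem~3.1 and Corollary~3.2 of~\cite{OPPS}.

\begin{theorem}\label{thm:main}
Let $\Sigma$ be any algebraic differential model~\eqref{eq:sigma}. Then
\begin{enumerate}
  \item $\NEL(\Sigma) = \min\{ r \mid \df(\Sigma_r) = \df(\Sigma_{r+1}) \}$;
  \item $\NEL(\Sigma) \leqslant \NEG(\Sigma) \leqslant \NEL(\Sigma) + 1$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:ell}
If $\Sigma$ has $\ell$ parameters, then $\NEL(\Sigma) \leqslant \ell$ and $\NEG(\Sigma) \leqslant \ell + 1$.
\end{corollary}

\section{Counting the experiments (proof of Theorem~\ref{thm:main})}\label{sec:proof}

\begin{notation}
Let $k(T)$ be as in Lemma~\ref{lem:generic}.
\begin{itemize}
  \item $R \subset k(T)$ is the $\C$-algebra generated by $\bar{g}$, $\bar{u}$, and all their derivatives.
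  \item $T_1, T_2, \ldots$ are disjoint copies of $T$, one for each experiment, and $\Omega$ is an algebraic closure of the rational function field $k(T_1, T_2, \ldots)$. The copy of $a \in k(T)$ in $k(T_i)$ is denoted by $a^{[i]}$.
  \item $E_r := \C(a^{[i]} \mid a \in R,\ 1 \leqslant i \leqslant r)$, \quad $K_r := (kE_r)^{\alg}$, \quad and \quad $d_r := \trdeg_{E_r} kE_r$.
\end{itemize}
\end{notation}

By Lemma~\ref{lem:generic} applied to $\Sigma_r$, we have $d_r = \df(\Sigma_r)$, and the globally and locally SE-identifiable functions of $\Sigma_r$ form the fields $k \cap E_r$ and $k \cap E_r^{\alg}$, respectively.
The derivation plays no further role, and all automorphisms below are ordinary field automorphisms.

Choose a maximal $k$-linearly independent subset $B \subset R$.
Every $a \in R$ is uniquely a finite sum $\sum_{b \in B} c_{a,b}\, b$ with $c_{a,b} \in k$.
We define
\[
  F := \C(c_{a,b} \mid a \in R,\ b \in B) \subset k.
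\]
The same coefficients serve in every experiment:
\begin{equation}\label{eq:expand}
  a^{[i]} = \sum_{b \in B} c_{a,b}\, b^{[i]} \qquad (a \in R,\ i \geqslant 1).
\end{equation}
Since $K_r \subset k(T_1, \ldots, T_r)^{\alg}$, the set $T_{r+1}$ is algebraically independent over $K_r$. So, by~\ref{f:rational}, for every $r \geqslant 0$,
\begin{equation}\label{eq:indep}
  \text{the elements } b^{[r+1]},\ b \in B, \text{ are linearly independent over } K_r.
\end{equation}

\begin{lemma}\label{lem:disjoint}
For every $r \geqslant 0$,
\[
  k \cap E_r \subset F, \qquad k \cap E_r^{\alg} \subset F^{\alg}, \qquad\text{and}\qquad d_r = \trdeg_F k + \trdeg_{E_r} FE_r.
\]
\end{lemma}

\begin{proof}
We first show that any $h_1, \ldots, h_s \in k$ that are linearly independent over $F$ remain so over $FE_r$.
Let $(w_j)$ be the family of products $b_1^{[1]} \cdots b_r^{[r]}$ with $(b_1, \ldots, b_r) \in B^r$.
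It is linearly independent over $k$, by~\eqref{eq:indep} and induction on~$r$.
The ring $F[a^{[i]} \mid a \in R,\ 1 \leqslant i \leqslant r]$ has fraction field $FE_r$.
It is spanned over $F$ by the products $a_1^{[1]} \cdots a_r^{[r]}$ with $a_1, \ldots, a_r \in R$, and hence, by~\eqref{eq:expand}, by the $w_j$.
So, after clearing denominators, a linear relation among the $h_i$ over $FE_r$ takes the form
\[
  \sum_i \Big( \sum_j \gamma_{ij} w_j \Big) h_i = 0, \qquad \gamma_{ij} \in F.
\]
The independence of the $w_j$ over $k$ gives $\sum_i \gamma_{ij} h_i = 0$ for each $j$.
Thus all $\gamma_{ij}$ vanish, as required.

Applying this to the pair $1, h$ with $h \in k \setminus F$ gives the first inclusion.
Applying it to monomials shows that elements of $k$ that are algebraically independent over $F$ remain so over $FE_r$.
This gives the second inclusion and the equality $\trdeg_{FE_r} kE_r = \trdeg_F k$.
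The formula for $d_r$ now follows from the tower $E_r \subset FE_r \subset kE_r$.
\end{proof}

\begin{proposition}\label{prop:stop}
If $d_r = d_{r+1}$, then $F \subset E_r^{\alg}$ and $F \subset E_{r+1}$.
\end{proposition}

\begin{proof}
Both inclusions come from the following observation.

\medskip
\noindent\textbf{Claim:} \emph{If an automorphism $\sigma$ of $\Omega$ fixes $E_{r+1}$ pointwise and $\sigma(F) \subset K_r$, then $\sigma$ fixes $F$ pointwise.}
\medskip

Indeed, $\sigma$ fixes all $a^{[r+1]}$ and $b^{[r+1]}$.
Applying $\sigma$ to~\eqref{eq:expand} with $i = r+1$ and subtracting, we get
\[
  \sum_{b \in B} \big( \sigma(c_{a,b}) - c_{a,b} \big)\, b^{[r+1]} = 0.
\]
The coefficients lie in $K_r$, so they vanish by~\eqref{eq:indep}. This proves the claim.

Suppose that some $c \in F$ is transcendental over $E_r$.
Extend it to a transcendence basis $Z$ of $kE_r$ over $E_r$.
The field $kE_{r+1}$ is algebraic over $E_{r+1}(Z)$ and $|Z| = d_r = d_{r+1}$, so $Z$ is algebraically independent over $E_{r+1}$.
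By~\ref{f:extend}, there is an automorphism $\sigma$ of $\Omega$ that fixes $E_{r+1}$ and $Z \setminus \{c\}$ pointwise and sends $c$ to $c + 1$.
It preserves $E_r(Z)$, and hence also $E_r(Z)^{\alg} = K_r$, which contains $F$.
This contradicts the claim, so $F \subset E_r^{\alg}$.

Now \emph{every} automorphism $\sigma$ of $\Omega$ that fixes $E_{r+1}$ pointwise satisfies $\sigma(F) \subset \sigma(E_r^{\alg}) = E_r^{\alg} \subset K_r$, and so fixes $F$ pointwise by the claim.
By~\ref{f:galois}, $F \subset E_{r+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:ell}]
Since $\ell = d_0 \geqslant d_1 \geqslant \cdots \geqslant 0$, we have $d_s = d_{s+1}$ for some $s \leqslant \ell$.
Proposition~\ref{prop:stop} gives $F \subset E_{s+1}$.
Together with the inclusions of Lemma~\ref{lem:disjoint}, this shows that the globally and locally ME-identifiable functions form the fields $F$ and $k \cap F^{\alg}$, respectively. Therefore,
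\[
  \NEG(\Sigma) = \min\{ r \mid F \subset E_r \}, \qquad \NEL(\Sigma) = \min\{ r \mid F \subset E_r^{\alg} \}.
\]
If $F \subset E_r^{\alg}$, then also $F \subset E_{r+1}^{\alg}$, and Lemma~\ref{lem:disjoint} gives $d_r = \trdeg_F k = d_{r+1}$.
Combining this with Proposition~\ref{prop:stop}, we obtain, for every $r$,
\[
  F \subset E_r \quad\Longrightarrow\quad F \subset E_r^{\alg} \quad\Longleftrightarrow\quad d_r = d_{r+1} \quad\Longrightarrow\quad F \subset E_{r+1}.
\]
The equivalence proves the first part of the theorem, and the two implications prove the second.
The corollary follows from $s \leqslant \ell$.
\end{proof}

\begin{example}[Why one more experiment can be needed]
Consider the model from~\cite[Example~2.14]{HOPY} and~\cite[Example~17]{allident}:
\[
  x' = 0, \qquad y_1 = x, \qquad y_2 = \mu x + \mu^2.
\]
Here $R = \C[x, \mu x + \mu^2]$, and the choice $B = \{1, x, x^2, \ldots\}$ gives $F = \C(\mu)$.
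We have $d_0 = 1$ and $d_1 = d_2 = 0$, so $\NEL(\Sigma) = 1$.
The automorphism of $\C(\mu, x^{[1]})$ over $\C(x^{[1]})$ given by $\mu \mapsto -\mu - x^{[1]}$ fixes $E_1$ pointwise, so $\mu \notin E_1$.
This does not contradict the claim for $r = 0$, because the image of $\mu$ is outside $K_0$.
However, both conjugates of $\mu$ over $E_1$ lie in $K_1$.
So, for $\sigma$ fixing $E_2$ pointwise, the relation
\[
  (\sigma(\mu) - \mu)\, x^{[2]} + (\sigma(\mu)^2 - \mu^2) = 0
\]
has coefficients in $K_1$ and forces $\sigma(\mu) = \mu$.
Thus, $\NEG(\Sigma) = 2$.
\end{example}

\section{Fields of definition, model theory, and earlier proofs}\label{sec:context}

\subsection{The field $F$}

Suppose that $B$ is chosen among the monomials in the inputs, the outputs, and their derivatives.
Then the expansions of the remaining monomials form a linear basis of the ideal of input-output relations, and the definition of $F$ becomes Weil's construction of the smallest field of definition of this ideal~\cite[Chapter~I]{Weil}, with $\C$ adjoined.
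A basis of this kind also appears in the proof of~\cite[Proposition~5.4]{OPPS}.

The fact that this field consists exactly of the globally ME-identifiable functions is~\cite[Theorem~19]{allident}.
In~\cite{OPPS}, that fact is an ingredient of the proof of Theorem~\ref{thm:main}; here it is a by-product.
Lemma~\ref{lem:disjoint} is the usual linear disjointness property of a field of definition.
The formula for $d_r$, and the idea of using it to compare the defect with $\trdeg_{E_r} FE_r$, come from~\cite[Lemma~5.8 and the proof of Proposition~5.10]{OPPS}.

\subsection{The additional experiment}

Proposition~\ref{prop:stop} is the essential content of~\cite[Proposition~5.10]{OPPS}, whose proof there depends on Proposition~5.4 and Lemmas~5.3 and~5.5--5.8 of that paper.
Both proofs in~\cite{OPPS} reach the inclusion $F \subset E_{r+1}$ by going beyond experiment $r+1$.
The algebraic one carries a component of a variety through all the later experiments.
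The model-theoretic one shows that, if a certain type were not stationary, the later experiments would lie in infinitely many classes of a finite equivalence relation.
The claim in the proof of Proposition~\ref{prop:stop} replaces both arguments.

In model-theoretic terms, $F$ is a canonical base.
Our argument with $c \mapsto c + 1$ does the work that symmetry of forking does in~\cite[Section~7.3]{OPPS}.
The passage from $F \subset E_r^{\alg}$ to $F \subset E_{r+1}$ was suggested by two standard facts, although it invokes neither.
One is that, in a stable theory, the canonical base of the strong type of $a$ over $A$ is definable over $A \cup \{a\}$ (see~\cite[Chapter~1]{Pillay} for these notions).
The other is that a regular field extension is linearly disjoint from every extension from which it is algebraically independent~\cite[Chapter~VIII, \S4]{Lang}.

The general principle that one more generic experiment removes a discrete ambiguity also appears in Sontag's work on analytic responses~\cite{Sontag02, Sontag26}.
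In that setting, the outcome of an experiment is a function of the parameters and a known input, whereas here every experiment has its own unknown initial state.

\end{document}
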